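# Classification of Hermitian interactions for mass dimension one fermions: Flat, curved and dynamical space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which interactions of mass dimension one fermions are compatible with a positive inner product. We start from the most general number-conserving, power-counting renormalizable action for $N$ Elko fields coupled to scalars, gauge fields and the metric, with arbitrary complex coefficients and no prescribed dual. Positivity holds if and only if the wave operator results from eliminating half of the fields of a Hermitian system of $2N$ Dirac spinors with constant mixing. This forces the curvature coupling $\xi=1/4$ and the gyromagnetic factor $2$, and tree-level unitarity then removes every quartic self-interaction. The known derivative Yukawa coupling extends to a three-parameter family, whereas a Standard Model singlet has no renormalizable gauge-invariant portal. The admissible theories are renormalizable to all loop orders on a fixed background. Their first- and second-order path integrals agree, with no field-dependent Jacobian, also when the metric is integrated over.

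## I. Introduction

All established evidence for dark matter (DM), from galactic dynamics to the growth of structure, is gravitational [1]. A field theory of DM must therefore keep its probabilistic interpretation in a time-dependent geometry. Mass dimension one fermions, built from Elko spinors [2], are candidates for such a theory. With the two-fold Wigner degeneracy, their free field is local and Lorentz covariant [3]. Their interactions are less well understood, because the Elko dual is not the Dirac adjoint and a Lagrangian with real coefficients need not be Hermitian.

Two lines of work address this problem. The first admits pseudo-Hermitian interactions: the scalar portal, quartic self-couplings, the Pauli term and the coupling to curvature [3–5]. Their one-loop renormalization has recently been studied in [6, 7]. The second requires Hermiticity. De Gracia et al. [8] found a Hermitian derivative Yukawa coupling and renormalized it at one loop. De Gracia and Bueno Rogerio [9] obtained it from a first-order action and proposed a Hermitian extension to a prescribed metric. They deferred the second-order theory with a quantum metric, for which they expected field-dependent Jacobians. These works construct examples for a given dual. They do not decide which other couplings could be rescued by another dual or another inner product.

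Several ingredients used below are known. The free field is a superposition of two Dirac fields [7, 10], and first-order Elko Lagrangians appear in [11]. The squared Dirac equation has a positive current [12], and Dirac theories can be rewritten in second-order form [13]. Veltman [14] argued that an anomalous magnetic moment spoils unitarity in second-order electrodynamics. Testing a quantization with external fields goes back to the spin-statistics arguments in [15], and a curved-space no-go theorem for spin $3/2$ is given in [16]. We also borrow the semigroup viewpoint of control theory [17].

Our main result is the converse of these constructions: a Hermitian first-order structure is *necessary*. It holds for any number of flavors, with parity violation and non-Abelian gauge fields allowed, and with the inner product left unknown. The curvature coupling proposed in [9] is thus the only admissible one, and all admissible matter couplings can be listed.

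Section II sets up the general action. Section III formulates positivity and proves the classification. Section IV lists the resulting couplings and exhibits negative particle numbers for excluded ones. Section V treats dynamical gravity, self-interactions and renormalization, and Sect. VI concludes.

## II. On the general action and its first-order form

We use the signature $(+,-,-,-)$, with $R>0$ in de Sitter space, $\alpha^j=\gamma^0\gamma^j$ and $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. Gamma matrices with numerical or Latin indices are the constant ones.

Let $\lambda$ be a multiplet of $N$ anticommuting four-spinors, and $\overset{\neg}{\lambda}$ an independent dual field. A compact connected gauge group acts on the flavor index through Hermitian generators $t_a$, which may vanish. Real scalars $\phi$ lie in any linear representation. With $\nabla_\mu=\nabla_\mu^{\rm spin}-iA^a_\mu t_a$ and no torsion, define

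$$
\mathcal D=i\gamma^\mu\nabla_\mu,\qquad 
-\mathcal D^2=\nabla^\mu\nabla_\mu+\tfrac14R-\tfrac12\sigma^{\mu\nu}F^a_{\mu\nu}t_a . \tag{1}
$$

Let $\mathcal C_N$ be the algebra of matrices $Z'+Z''\gamma_5$, with $Z',Z''$ complex $N\times N$ flavor matrices. These are the Lorentz-invariant matrices, and also exactly those commuting with all three $\alpha^j$. For $Z\in\mathcal C_N$ put $\hat Z=\gamma^0Z\gamma^0$ and $\bar Z=\gamma^0Z^\dagger\gamma^0$, so that $\gamma^\mu Z=\hat Z\gamma^\mu$.

Assign mass dimension one to $\lambda$ and $\overset{\neg}{\lambda}$, and require conservation of the Elko number. The general covariant action of dimension at most four is

$$
S=S_{\rm bos}+\int d^4x\sqrt{-g}\,\big(\overset{\neg}{\lambda}\,\mathcal K\,\lambda+\mathcal L_4\big), \tag{2}
$$

$$
\mathcal K=\mathcal D^2-c_1(\phi)\mathcal D-i\gamma^\mu\big(\nabla_\mu M_1(\phi)\big)-c_0(\phi)-\zeta R-\tfrac12\sigma^{\mu\nu}F^a_{\mu\nu}\kappa_a . \tag{3}
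$$

Here $S_{\rm bos}$ is a real action with standard kinetic terms, and $\mathcal L_4$ is a non-derivative invariant of type $\overset{\neg}{\lambda}\overset{\neg}{\lambda}\lambda\lambda$. The function $M_1$ is linear, $c_1$ is affine and $c_0$ is at most quadratic. All coefficients are gauge covariant and take values in $\mathcal C_N$. No reality condition is imposed on them.

To see that (3) is general, integrate by parts until no derivative acts on the dual. The operator between the spinors then has dimension at most two. Antisymmetrized second derivatives are curvatures, and $R$ is the only part of the Riemann tensor that can be contracted with a spinor bilinear. The coefficient of $\nabla^\mu\nabla_\mu$ must be invertible for all components to have dimension one, and we have absorbed it in the dual.

By (1), the usual curvature coupling is $\xi=\frac14+\zeta$. The gyromagnetic factor equals $2$ when $\kappa_a=0$.

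Set $M_2=c_1-\hat M_1$ and $U=c_0+M_2M_1$. Then

$$
\mathcal K=(\mathcal D-M_2)(\mathcal D-M_1)-U-\zeta R-\tfrac12\sigma^{\mu\nu}F^a_{\mu\nu}\kappa_a .
$$

With $\Psi=\big(\lambda,(\mathcal D-M_1)\lambda\big)^T$, the equation $\mathcal K\lambda=0$ is equivalent to

$$
\mathcal D\Psi=\Big[\mathbb M(\phi)+\big(\zeta R+\tfrac12\sigma^{\mu\nu}F^a_{\mu\nu}\kappa_a\big)E\Big]\Psi,\qquad
\mathbb M=\begin{pmatrix}M_1&1\\U&M_2\end{pmatrix},\quad 
E=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \tag{4}
$$

Every operator (3) thus has a first-order form. The question is when that form can be made Hermitian.

## III. On positivity and the Hermitian nature

### A. The positivity condition

Take space to be a three-torus and consider the external fields

$$
ds^2=dt^2-\sum_je^{2h_j(t)}(dx^j)^2,\qquad A^a_\mu dx^\mu=A^a(t)\,dx^1,\qquad \phi=\phi(t).
$$

Fix a constant vacuum value $v$ of the scalars. A *pulse* is a smooth configuration on a finite time interval that equals $(h,A,\phi)=(0,0,v)$ near both ends.

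Put $\theta=\sum_jh_j$ and $\Psi=e^{-\theta/2}e^{ik_jx^j}u(t)$. The spin connection contributes $\frac i2\gamma^0\dot\theta$ to $\mathcal D$, so (4) becomes $i\dot u=Hu$, where

$$
H=\sum_je^{-h_j}\alpha^j\big(k_j-\delta_{j1}A^at_a\big)+\gamma^0\mathbb M(\phi)+R\,\gamma^0\zeta E+ie^{-h_1}\dot A^aQ_a, \tag{5}
$$

$$
Q_a=\gamma^1\kappa_aE,\qquad R=2\ddot\theta+\dot\theta^2+\sum_j\dot h_j^2 . \tag{6}
$$

Outside the pulse, $H$ equals $H_0=\alpha^jk_j+\gamma^0\mathbb M(v)$. Each pulse defines an invertible $8N\times8N$ transfer matrix by $u_{\rm out}=Tu_{\rm in}$.

Suppose the field is quantized with Fermi statistics in a space with a positive inner product. In a pseudo-Hermitian theory this may be the product defined by any positive metric operator. Before the pulse, the linearly independent components of $u$ have a c-number anticommutator $C_{pq}=\{u_p,u_q^\dagger\}$. This matrix is positive definite and does not depend on which pulse is applied later. After the pulse the anticommutator is $TCT^\dagger$.

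If the subsequent free evolution is unitary, it preserves this matrix, so $H_0\,TCT^\dagger=TCT^\dagger H_0^\dagger$. Put $G=C^{-1}$ and $Z^*=G^{-1}Z^\dagger G$, and call $Z$ *$G$-Hermitian* if $Z^*=Z$. We arrive at the condition

> **(P)** There is a positive definite matrix $G$ such that $T^{-1}H_0T$ is $G$-Hermitian for every pulse.

This condition assumes no form for the dual, and no locality or covariance of the inner product. It does not even require $T^\dagger GT=G$. It therefore covers metric operators that evolve in time and retain a memory of the pulse.

### B. The classification

**Theorem.** *For an operator of the form (3), the following statements are equivalent.*

*(i) Condition (P) holds for one momentum with $k_1k_2k_3\neq0$.*

*(ii) One has $\zeta=0$, $\kappa_a=0$ and*

$$
X\,\mathcal K\,Y=\mathcal D_2B^{-1}\mathcal D_1-\bar B,\qquad \mathcal D_r=\mathcal D-\mathcal M_r(\phi). \tag{7}
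$$

*Here $X,Y,B\in\mathcal C_N$ are constant, invertible and gauge invariant, and $\mathcal M_r=\bar{\mathcal M}_r\in\mathcal C_N$, $r=1,2$, are affine and gauge covariant.*

*(iii) There is a local covariant current, given by a Hermitian form in $\lambda$ and its first derivatives, that is conserved on every background and has positive definite flux on Cauchy data.*

We begin with the two easy implications. Given (ii), set $\psi_1=Y^{-1}\lambda$ and $\psi_2=B^{-1}\mathcal D_1\psi_1$. Then $\mathcal K\lambda=0$ is equivalent to the field equations of the Hermitian action

$$
S_1=\int d^4x\sqrt{-g}\,\big(\bar\psi_1\mathcal D_1\psi_1+\bar\psi_2\mathcal D_2\psi_2-\bar\psi_1B\psi_2-\bar\psi_2\bar B\psi_1\big). \tag{8}
$$

The current $\bar\psi_1\gamma^\mu\psi_1+\bar\psi_2\gamma^\mu\psi_2$ is conserved and has positive density. On a spacelike surface with normal $n_\mu$, the pair $(\psi_1,\psi_2)$ determines the Cauchy data of $\lambda$, because $\gamma^\mu n_\mu$ is invertible. This proves (iii). The standard fermionic quantization on globally hyperbolic spin space-times [18] then applies to (8).

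Given (iii), the flux of a mode equals $u^\dagger Gu$ with the same $G>0$ before and after any pulse. Thus $T^\dagger GT=G$ for all pulses. The trivial pulses show that $H_0$ is $G$-Hermitian, and (i) follows.

### C. Necessity of the first-order structure

Assume (i). Let $\Sigma$ be the closure in $GL(8N,\mathbb C)$ of the set of transfer matrices. It is a semigroup, since pulses can be concatenated. Define the real vector spaces

$$
\mathcal V={\rm span}_{\mathbb R}\{T^{-1}H_0T:\ T\in\Sigma\},\qquad 
\mathcal N=\{Z:\ i[Z,\mathcal V]\subset\mathcal V\}.
$$

By (P) and continuity, every element of $\mathcal V$ is $G$-Hermitian. Also $H_0\in\mathcal V$, and $T^{-1}\mathcal VT\subset\mathcal V$ for $T\in\Sigma$. We need four facts.

**(a)** *If $e^{-isZ}\in\Sigma$ for all $s>0$, then $Z\in\mathcal N$. If $Z\in\mathcal N$, then $e^{isZ}\mathcal Ve^{-isZ}=\mathcal V$ for all real $s$.* The first statement follows by differentiating at $s=0$, and the second by exponentiating. In particular $H_0\in\mathcal N$.

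**(b)** *If $Z\in\mathcal N$, then $Z-Z^*$ commutes with $\mathcal V$.* Indeed, for $V\in\mathcal V$ we have $i[Z,V]=(i[Z,V])^*=i[Z^*,V]$.

**(c)** *If $Z=zE\in\mathcal N$, with $z$ a $4N\times4N$ matrix, then $z=0$.* Since $Z^2=0$, the matrix $e^{isZ}H_0e^{-isZ}$ is a polynomial in $s$. It is $G$-Hermitian and has the spectrum of $H_0$, so its $G$-operator norm is constant. A bounded polynomial is constant, hence $[H_0,Z]=0$. The upper left block of this commutator is $\gamma^0z$.

**(d)** *Let $H_\epsilon(t)$ and $H'(t)$ be uniformly bounded on $[0,s]$, and suppose $I_\epsilon(t)=\int_0^t(H_\epsilon-H')\,dt'$ tends uniformly to zero. Then their propagators satisfy $T_\epsilon(s)\to T'(s)$.* This follows by integrating by parts in

$$
T'(s)^{-1}T_\epsilon(s)-1=-i\int_0^sT'(t)^{-1}\,\dot I_\epsilon(t)\,T_\epsilon(t)\,dt .
$$

*Step 1: the curvature coupling.* Take $A=0$, $\phi=v$ and the volume-preserving pulse

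$$
h_1=-h_2=\epsilon f(t)\sin(t/\epsilon),\qquad h_3=0,\qquad f\in C_c^\infty(0,s). \tag{9}
$$

The metric tends uniformly to the flat one, while (6) gives $R=f^2\,[1+\cos(2t/\epsilon)]+O(\epsilon)$. By (d), the propagator of $H_0+f^2\gamma^0\zeta E$ lies in $\Sigma$. Let $f$ tend boundedly to a constant $f_0$ and use (d) again. We obtain

$$
\exp\big[-is(H_0+f_0^2\gamma^0\zeta E)\big]\in\Sigma\qquad(s>0). \tag{10}
$$

By (a) and linearity, $\gamma^0\zeta E\in\mathcal N$. By (c), $\zeta=0$.

*Step 2: sudden pulses.* Now (5) contains no derivatives of $h$ or $\phi$. Fix a gauge direction $a$. Raise $A^a$ from $0$ to a value $A$ in a time $\epsilon$, keeping $h=0$. As $\epsilon\to0$ only the last term of (5) contributes, and the propagator tends to $e^{AQ_a}=1+AQ_a$.

Next move $h$ and $\phi$ rapidly to arbitrary constant values, which contributes the identity in the limit. Wait for a time $s$, and undo the changes in reverse order. This shows that $e^{-isZ}\in\Sigma$ for

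$$
Z=(1-AQ_a)\Big[\sum_je^{-h_j}\alpha^j(k_j-\delta_{j1}At_a)+\gamma^0\mathbb M(\phi)\Big](1+AQ_a).
$$

Thus $Z\in\mathcal N$. It is a polynomial in $A$ and the $e^{-h_j}$, which range over an open set, so each coefficient lies in $\mathcal N$. Take the coefficients of $e^{-h_j}$, of $1$ and of $Ae^{-h_1}$, and use $[\alpha^1,Q_a]=-2\gamma^0\kappa_aE$. This gives

$$
\alpha^j\in\mathcal N,\qquad \gamma^0\mathbb M(\phi)\in\mathcal N,\qquad 
Z_a:=\alpha^1t_a+2k_1\gamma^0\kappa_aE\in\mathcal N . \tag{11}
$$

*Step 3: the inner product is Lorentz invariant.* Apply (a) with $e^{i\pi\alpha^j/2}=i\alpha^j$. Since $\gamma^0\mathbb M$ anticommutes with $\alpha^j$,

$$
\alpha^jH_0\alpha^j=2k_j\alpha^j-H_0\in\mathcal V\qquad\text{(no sum)}.
$$

As $k_j\ne0$, we get $\alpha^j\in\mathcal V$. Each $\alpha^j$ is therefore both Hermitian and $G$-Hermitian, so it commutes with $G$. Hence $G\in\mathcal C_{2N}$.

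*Step 4: the matter couplings.* Suppose $Z\in\mathcal N$ anticommutes with some $\alpha^j$. Then so does $Z-Z^*$, which by (b) also commutes with $\alpha^j$. Hence $Z=Z^*$.

This applies to $\gamma^0\mathbb M(\phi)$, and to $Z_a$, which anticommutes with $\alpha^2$. Conjugation by $\alpha^1$ reverses the relative sign of the two terms of $Z_a$, so each term is $G$-Hermitian. The second is nilpotent and must vanish. The first shows that $t_a$ is $G$-Hermitian. Altogether,

$$
\kappa_a=0,\qquad [G,t_a]=0,\qquad \big(\gamma^0\mathbb M(\phi)\big)^*=\gamma^0\mathbb M(\phi)\quad\text{for all }\phi. \tag{12}
$$

*Step 5: the normal form.* Write $G=L^\dagger L$, with $L$ block lower triangular:

$$
L_{22}=G_{22}^{1/2},\qquad L_{21}=G_{22}^{-1/2}G_{21},\qquad L_{11}=(G_{11}-G_{12}G_{22}^{-1}G_{21})^{1/2}.
$$

These blocks lie in $\mathcal C_N$ and commute with $t_a$. Put $\mathbb M'=\hat L\,\mathbb ML^{-1}$. By (12), $\gamma^0\mathbb M'=L\gamma^0\mathbb ML^{-1}$ is Hermitian, that is, $\bar{\mathbb M}'=\mathbb M'$.

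Because $L$ is triangular, the upper right block of $\mathbb M'$ is the constant invertible matrix $B=\hat L_{11}L_{22}^{-1}$. The diagonal blocks do not involve $U$, so they are affine in $\phi$. Therefore

$$
\mathbb M'=\begin{pmatrix}\mathcal M_1(\phi)&B\\ \bar B&\mathcal M_2(\phi)\end{pmatrix},\qquad \bar{\mathcal M}_r=\mathcal M_r .
$$

For arbitrary $\lambda$, the field $\psi=L\Psi$ has $\psi_1=L_{11}\lambda$ and satisfies

$$
(\mathcal D-\mathbb M')\psi=\hat L(\mathcal D-\mathbb M)\Psi=\big(0,\ \hat L_{22}\mathcal K\lambda\big)^T .
$$

The first row gives $\psi_2=B^{-1}\mathcal D_1\psi_1$. The second row is then (7), with $X=\hat L_{22}$ and $Y=L_{11}^{-1}$. This completes the proof. ∎

The rapid pulses are only a device of the proof. Rescale the amplitude of a pulse by $\epsilon$ and its duration by $\tau$. The matrix $T$, and hence $T^{-1}H_0T-(T^{-1}H_0T)^*$, is real analytic in $(\epsilon,\tau)\in\mathbb R\times(0,\infty)$. If the latter vanishes on an open set, it vanishes everywhere. It therefore suffices to impose (P) on an open set of weak, slow rescalings of each pulse.

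## IV. Hermitian interactions and the possible dark couplings

### A. Gravitational, gauge and scalar couplings

The theorem fixes $\xi=1/4$. Both minimal coupling, $\xi=0$, and the conformal scalar value, $\xi=1/6$, are excluded.

A gauge coupling is admissible only with gyromagnetic factor $2$. The minimal substitution in $\partial_\mu\overset{\neg}{\lambda}\partial^\mu\lambda$, rejected in [8, 9], has factor $0$ and is indeed excluded. However, $\overset{\neg}{\lambda}(\mathcal D^2-m^2)\lambda$ is admissible for any $t_a$. Hermiticity alone therefore does not make the field neutral.

Consider next one field and one neutral scalar, with no $\gamma_5$ in the coefficients. Then $G+\gamma^0G\gamma^0$ also satisfies (12), so $G$ can be taken free of $\gamma_5$. Step 5 gives $\mathcal K=\mathcal D_2\mathcal D_1-B^2$, with $B>0$ and real $\mathcal M_r$. Requiring $\mathcal K=\mathcal D^2-m^2$ at $\phi=0$ leaves

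$$
\mathcal M_1=\Delta+y_1\phi,\qquad \mathcal M_2=-\Delta+y_2\phi,\qquad B^2=m^2-\Delta^2 .
$$

The complete list of parity-even scalar couplings is thus

$$
\mathcal L_I=\overset{\neg}{\lambda}\Big[-(y_1+y_2)\phi\,\mathcal D-iy_1\gamma^\mu(\partial_\mu\phi)+\Delta(y_2-y_1)\phi+y_1y_2\phi^2\Big]\lambda, \tag{13}
$$

with $y_1,y_2$ real and $-m<\Delta<m$. The model of [8, 9] is the case $y_1=\Delta=0$, $y_2=-g'$. The portal $\phi^2\overset{\neg}{\lambda}\lambda$ can occur, but only with the derivative terms displayed in (13).

Finally, let all $N$ fields be Standard Model singlets, and let the Higgs doublet $\Phi$ be the only scalar. A gauge-invariant affine function of $\Phi$ is constant, so (7) contains no Standard Model field. This excludes $\Phi^\dagger\Phi\,\overset{\neg}{\lambda}\lambda$ and the hypercharge Pauli term, the two renormalizable portals identified in [2, 6], for every flavor and chiral structure. A portal requires new fields or higher-dimensional operators.

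### B. On negative particle numbers

For the excluded couplings most often used, the failure can be exhibited in a single background. Take $N=1$, $t_a=0$, $v=0$ and

$$
\mathcal K=\mathcal D^2-m^2-\zeta R-c\,\phi^2-\tfrac12\kappa\,\sigma^{\mu\nu}F_{\mu\nu},
$$

with $\zeta,c,\kappa$ real and not all zero. We show that *for each momentum there is a pulse for which no positive $G$ makes both $H_0$ and $T^{-1}H_0T$ Hermitian, even if $G$ is chosen to depend on the pulse.*

Let $\omega^2=\mathbf k^2+m^2$ and $\Pi_\pm=\frac12(1\pm H_0/\omega)$. The mean number of particles created in this mode from the initial vacuum is

$$
n_{\mathbf k}={\rm tr}\big(\Pi_-T^{-1}\Pi_+T\big). \tag{14}
$$

It does not involve $G$. If a suitable $G$ existed, (14) would be the trace of a product of two $G$-orthogonal projectors, and hence non-negative.

Each of the three couplings places $T=e^{-is(H_0+w\gamma^0E)}$ in $\Sigma$, for some small real $w\ne0$ and all $s>0$:

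- For $\zeta\ne0$, this is (10), whose derivation did not use (P), with $w=\zeta f_0^2$.
- For $c\ne0$, a square pulse of height $\phi_0$ in flat space gives $w=c\phi_0^2$.
- For $\kappa\ne0$, take $A=f(t)\sin(t/\epsilon)$ in flat space and substitute $u=(1+AQ)u'$. The generator for $u'$ is $(1-AQ)H_0(1+AQ)$. Since $QH_0Q=\kappa^2\gamma^0E$, fact (d) gives $w=-\frac12\kappa^2f_0^2$ as $f\to f_0$.

For this $T$, each of the four spinor components obeys $\ddot\lambda+\omega'^2\lambda=0$ during the pulse, where $\omega'^2=\omega^2+w>0$. In the variables $(\lambda,\dot\lambda/\omega)$ we have $H_0=i\omega J\otimes1_4$ and $T=T_2\otimes1_4$, with

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad 
T_2=\begin{pmatrix}\cos\omega's&\frac{\omega}{\omega'}\sin\omega's\\-\frac{\omega'}{\omega}\sin\omega's&\cos\omega's\end{pmatrix}.
$$

Using $JT_2^{-1}J^{-1}=T_2^T$, we find

$$
n_{\mathbf k}=2-{\rm tr}\,T_2^TT_2=-\frac{w^2\sin^2\omega's}{\omega^2\omega'^2}. \tag{15}
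$$

This is negative for generic $s$. By continuity it is negative for smooth pulses close to the limit, which proves the claim. The mechanism is the familiar one for a scalar field quantized with the wrong statistics [15]. For the portal and the Pauli term, gravity plays no role in this example.

## V. Elko action with a dynamical metric and its quantum completion

### A. Path-integral equivalence

For every operator (7), *the actions (2) and (8) give the same correlation functions, even when the tetrad is integrated over.* The identification is

$$
\lambda=Y\psi_1,\qquad \overset{\neg}{\lambda}=\bar\psi_2X, \tag{16}
$$

and the same $S_{\rm bos}$ and $\mathcal L_4$ are included on both sides. The case $\mathcal M_1=0$ with a prescribed metric is the result of [9].

Use the half-densities $(-g)^{1/4}\psi_r$ as variables, and regularize by expanding each component in $\ell$ fixed orthonormal scalar modes. The $\mathcal D_r$ become finite matrices depending on the tetrad, $A$ and $\phi$, while $B$ becomes the constant matrix $B\otimes1_\ell$. Define the regularized $\mathcal K$ by (7). In the Berezin integral, shift

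$$
\rho=\psi_2-B^{-1}\mathcal D_1\psi_1,\qquad \rho'=\bar\psi_1-\bar\psi_2\mathcal D_2B^{-1},
$$

leaving $\psi_1$, $\bar\psi_2$ and all bosonic fields fixed. Direct expansion gives

$$
S_1=\bar\psi_2\big(\mathcal D_2B^{-1}\mathcal D_1-\bar B\big)\psi_1-\rho'B\rho . \tag{17}
$$

The change of variables is triangular with unit diagonal. Its Berezinian is exactly one, however $\mathcal D_r$ depends on the tetrad. The integral over $\rho,\rho'$ is a constant multiple of $(\det B)^\ell$. Thus, for any functional $\mathcal O$ of $\lambda$, $\overset{\neg}{\lambda}$ and the bosons,

$$
\int D\bar\psi\,D\psi\ \mathcal O\,e^{iS_1}
={\rm const}\times\int D\overset{\neg}{\lambda}\,D\lambda\ \mathcal O\,\exp\Big(i\int d^4x\sqrt{-g}\,\overset{\neg}{\lambda}\mathcal K\lambda\Big). \tag{18}
$$

The constant is independent of all fields. Both sides can therefore be integrated over the bosons with any common measure and gauge fixing, which proves the claim.

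The dual is an elementary integration variable in (18). Its relation to $\lambda$ is the field equation $\bar\psi_2=\overline{B^{-1}\mathcal D_1\psi_1}$, valid in correlation functions up to contact terms. For the family (13), with $X=Y=B^{-1/2}$, it reads

$$
\overset{\neg}{\lambda}=B^{-1}\big[(\mathcal D-\Delta-y_1\phi)\lambda\big]^\dagger\gamma^0 . \tag{19}
$$

The dependence of (19) on $\phi$ explains why the free dual does not reveal the whole family.

The Jacobian anticipated in [9] is the factor $\det\mathcal D_1$ that appears if (19) is used as an off-shell change of variables. It is analogous to the ghost determinant of [14], and (18) never requires that substitution.

The last term of (17) vanishes to second order on shell, so both actions have the same on-shell energy-momentum tensor. It is the Hermitian expression

$$
T_{\mu\nu}=\frac i2\sum_{r=1}^2\Big[\bar\psi_r\gamma_{(\mu}\nabla_{\nu)}\psi_r-(\nabla_{(\mu}\bar\psi_r)\gamma_{\nu)}\psi_r\Big].
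$$

### B. On the quartic self-interactions

Condition (P) concerns only the linear field equation. We now show that *tree-level unitarity in Minkowski space, in the Fock space of any normal form (8), forces $\mathcal L_4=0$.*

Let $\mathcal E=\mathcal E_1\oplus\mathcal E_2$ be the space of components of $(\psi_1,\psi_2)$. Write

$$
\mathcal L_4=\tfrac14\,\Omega_{pq,rs}\,\psi_p^\dagger\psi_q^\dagger\psi_s\psi_r ,
$$

with $\Omega$ an operator on $\Lambda^2\mathcal E$. By (16), only $\psi_1$ and $\psi_2^\dagger$ occur. Hence $\Omega$ maps $\Lambda^2\mathcal E_1$ into $\Lambda^2\mathcal E_2$ and annihilates the orthogonal complement of $\Lambda^2\mathcal E_1$. In particular $\Omega^2=0$.

Away from poles, unitarity requires the tree amplitudes to form a Hermitian matrix. The boson-exchange graphs do so by themselves, because they come from a Hermitian action. Consequently

$$
\big\langle u_3\wedge u_4,\ (\Omega-\Omega^\dagger)\,u_1\wedge u_2\big\rangle=0 \tag{20}
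$$

for the wave functions of any two-particle scattering process, the exceptional angles being included by continuity.

Send the center-of-mass energy to infinity at fixed flavors and fixed, independent, initial and final directions. Let $|\mathbf e\rangle$ be the two-spinor with spin along the unit vector $\mathbf e$. The normalized helicity wave functions moving along $\mathbf e$ tend to $|\mathbf e\rangle_R$ and $|-\mathbf e\rangle_L$, times flavor basis vectors.

Pairs of equal chirality therefore have spin part $|\mathbf e\rangle\otimes|-\mathbf e\rangle$. As $\mathbf e$ varies, these vectors span $\mathbb C^2\otimes\mathbb C^2$. Pairs of opposite chirality have spin part $|\mathbf e\rangle\otimes|\mathbf e\rangle$, and these span the triplet. So (20) gives the vanishing of all matrix elements of $\Omega-\Omega^\dagger$, except possibly those involving an opposite-chirality singlet.

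Such a singlet is the time component of a four-vector $\psi_R\psi_L$. In the Lorentz scalar $\mathcal L_4-\mathcal L_4^\dagger$, this four-vector can only be contracted with the conjugate of another such pair, through $\eta^{\mu\nu}$ times a flavor matrix. The spatial components vanish, so the flavor matrix vanishes. Hence $\Omega=\Omega^\dagger$, and $\Omega^2=0$ gives $\Omega=0$.

### C. Renormalizability at all loops

We use the standard renormalization theorem for gauge-Yukawa theories on flat or prescribed curved space-time [19]. It concerns Hermitian actions of dimension at most four, with Dirac fermions in a vector-like representation. Apart from the gauge-fixing sector, their ultraviolet divergences are removed at each loop order by local, Hermitian, covariant, gauge-invariant counterterms of dimension at most four. These can be chosen polynomial in the dimensionful parameters and covariant under vector-like flavor transformations.

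It follows that *the class (7), with $\mathcal L_4=0$ and a general renormalizable $S_{\rm bos}$, is closed under renormalization to all orders.*

Indeed, the theorem applies to (8), where the $\psi_r$ have dimension $3/2$. That action is invariant under $\psi_2\to-\psi_2$, $B\to-B$. A counterterm mixing $\psi_1$ with $\psi_2$ must therefore be odd in $(B,\bar B)$. Its coefficient has mass dimension at least one, so its operator has dimension at most three. It can only renormalize $B$. Neither kinetic mixing nor an off-diagonal Yukawa counterterm arises.

The remaining fermionic counterterms renormalize $\mathcal M_1$, $\mathcal M_2$, including their constant parts, and the two kinetic terms. After $\psi_1$ and $\psi_2$ are rescaled separately, the bare action again has the form (8). By (17), the bare second-order action again has the form (7), and by (16) the Elko fields renormalize multiplicatively. Thus $\xi=1/4$, $\kappa_a=0$ and $\mathcal L_4=0$ hold in the bare action at every order. Finite radiative effects, such as an anomalous magnetic moment, are still present.

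The beta functions are those of the Dirac theory (8) [20]. For the couplings of (13), without gauge fields, the one-loop result is

$$
16\pi^2\beta_{y_r}=y_r\big(3y_r^2+2y_1^2+2y_2^2\big).
$$

The Hermitian model of [8, 9] therefore has $\beta_{g'}=5g'^3/16\pi^2$ and is not asymptotically free. The opposite sign, obtained in the Euclidean truncation of [6], would require an imaginary $y_2$, which the classification excludes.

## VI. Concluding Remarks

Among number-conserving, power-counting renormalizable theories of mass dimension one fermions coupled to gravity, positivity and tree-level unitarity select exactly the operators (7), with no quartic term. The model of [9] belongs to this class, and its curvature coupling is the only admissible one. The class also contains new scalar couplings and gauge couplings, it is stable under renormalization, and it has a second-order path integral with a dynamical metric. Every member has the correlation functions of an ordinary theory of $2N$ Dirac fields. Within these assumptions, mass dimension one therefore provides no renormalizable interaction that is unavailable to Dirac fermions.

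The classification and the result (15) are exact statements about fields in external backgrounds. The results on self-interactions and renormalization are perturbative. Equation (18) is an identity between regularized fermionic integrals; it neither constructs the gravitational measure nor makes Einstein gravity renormalizable. We have not treated torsion, violation of Elko number, or prescriptions that define probabilities without a positive inner product.

## References

[1] G. Bertone, D. Hooper and J. Silk, Phys. Rep. **405**, 279 (2005).

[2] D. V. Ahluwalia-Khalilova and D. Grumiller, JCAP **07**, 012 (2005).

[3] D. V. Ahluwalia, J. M. Hoff da Silva and C.-Y. Lee, Nucl. Phys. B **987**, 116092 (2023); D. V. Ahluwalia et al., JHEP **04**, 075 (2024).

[4] G. B. de Gracia, A. A. Nogueira and R. da Rocha, Nucl. Phys. B **992**, 116227 (2023).

[5] C.-Y. Lee et al., Mass dimension one fermions in FLRW space-time, Eur. Phys. J. C **85**, 267 (2025).

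[6] G. P. de Brito, On the structure of interactions of mass dimension one fermions: a functional renormalization group perspective, arXiv:2602.09221.

[7] I. Díaz-Saldaña, A. Gutiérrez-Rodríguez, A. de la C. Rangel-Pantoja and C. A. Vaquera-Araujo, One-loop renormalization of spin-1/2 SOPHIES, arXiv:2610.19172.

[8] G. B. de Gracia, R. da Rocha, R. J. Bueno Rogerio and C.-Y. Lee, On Wigner degeneracy in Elko theory: Hermiticity and dark matter, Phys. Dark Univ. **47**, 101774 (2025).

[9] G. B. de Gracia and R. J. Bueno Rogerio, Hermitian formulation for mass dimension one fermions: Flat and curved space-times, arXiv:2511.13951.

[10] Wigner multiplets in QFT: from Wigner degeneracy to Elko fields, arXiv:2504.15116.

[11] E. Capelas de Oliveira, W. A. Rodrigues Jr. and J. Vaz Jr., Elko spinor fields and massive magnetic like monopoles, arXiv:1306.4645.

[12] N. Cufaro Petroni et al., Second-order wave equation for spin-1/2 fields, Phys. Rev. D **31**, 3157 (1985).

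[13] R. P. Feynman and M. Gell-Mann, Phys. Rev. **109**, 193 (1958); L. M. Brown, Phys. Rev. **111**, 957 (1958); A. G. Morgan, Phys. Lett. B **351**, 249 (1995); J. Espin and K. Krasnov, Nucl. Phys. B **895**, 248 (2015).

[14] M. Veltman, Two component theory and electron magnetic moment, arXiv:hep-th/9712216.

[15] W. Pauli, Prog. Theor. Phys. **5**, 526 (1950); L. Parker and Y. Wang, Phys. Rev. D **39**, 3596 (1989).

[16] T.-P. Hack and M. Makedonski, A no-go theorem for the consistent quantization of spin 3/2 fields on general curved spacetimes, arXiv:1106.6327.

[17] V. Jurdjevic and H. J. Sussmann, Control systems on Lie groups, J. Differential Equations **12**, 313 (1972).

[18] J. Dimock, Trans. Amer. Math. Soc. **269**, 133 (1982); C. Bär and N. Ginoux, Classical and quantum fields on Lorentzian manifolds, arXiv:1104.1158.

[19] J. C. Collins, *Renormalization* (Cambridge University Press, 1984); I. L. Buchbinder, S. D. Odintsov and I. L. Shapiro, *Effective Action in Quantum Gravity* (IOP, 1992).

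[20] M. Luo, H. Wang and Y. Xiao, Two-loop renormalization group equations in general gauge field theories, arXiv:hep-ph/0211440.
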